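\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Small Subalgebras for Quadratic Polynomials:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{question}{Stillman's Question}
\newtheorem{MainTh}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{keylemma}{Key Lemma}
\newtheorem{prop}{Proposition}
\newcommand\vect[2]{#1_1,\,\ldots,\, #1_{#2}}
\newcommand\pd{\operatorname{pd}}

\begin{document}
\maketitle

\begin{abstract}
Consider $m$ linear forms and $n$ quadratic forms in a polynomial ring over a field $K$, and suppose that the quadrics generate an ideal of height $h$ modulo the linear forms. Ananyan and Hochster proved, for infinite $K$, that these forms lie in a subalgebra generated by a regular sequence of at most $h$ quadrics and at most $B(m,n,h)$ linear forms, where $B$ is an explicit function. We prove this by two short inductions, based on the fact that a monic polynomial is a nonzerodivisor. The argument works over every field and replaces $B(m,n,h)$ by $2^h(n-h+1)\bigl(m+h(n-1)\bigr)$, which is never larger. When $h<n$, the coefficient of $m$ in this bound is optimal.
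\end{abstract}

\section{Introduction}

Fix a field $K$ and put $R=K[\vect xN]$. We write $\pd$ for projective dimension over $R$. Forms have positive degree, and $0$ counts as a form of any degree. The starting point is a problem recorded in \cite{PS}.

\begin{question}
If $I\subseteq R$ is generated by $n$ forms of prescribed degrees, can $\pd(R/I)$ be bounded without reference to $N$?
\end{question}

T.~Ananyan and M.~Hochster \cite{AH1} gave a positive answer in degree 2, by placing the generators in a subalgebra generated by a regular sequence of bounded length. For ideals of fixed height their bound is a polynomial in $n$. Their proof puts the generators into a standard form twice, and compares the prime ideals of algebraic relations among several resulting families of quadrics.

They later settled all degrees \cite{AH2}. Other solutions are due to D.~Erman, S.~Sam and A.~Snowden \cite{ESS1, ESS2} and to J.~Draisma, M.~Laso\'n and A.~Leykin \cite{DLL}, and explicit bounds of tower type appear in \cite{CLM}. These general results do not supply the bounds of \cite{AH1}. The work closest to ours is \cite[\S4]{AH3}. It is shown there, for algebraically closed $K$, that $n$ quadrics form a regular sequence unless some nontrivial linear combination of them lies in an ideal generated by $n-1$ linear forms. This leads to a subalgebra with at most $2^n(m+2n-4)+4$ generators for $m$ linear and $n$ quadratic forms. That bound is better than ours by a factor of about $n/2$ when $m=0$ and the height is $n-1$. However, it is exponential in $n$ for every height and it requires $K$ to be algebraically closed, so it does not recover the theorem of \cite{AH1}.

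Here we prove that theorem in full, over every field. The argument needs no general position, field extension, singular locus or study of algebraic relations, and it is the same in all characteristics. From commutative algebra it takes only the textbook facts in \S\ref{prelim}.

Both of our steps have antecedents. In \S\ref{basic} we choose a point at which all but one of the quadrics vanish and kill the cross terms at that point. This device is familiar from the study of zeros of systems of forms: see R.~Brauer's diagonalization method \cite{Br} and D.~Leep's work on quadrics \cite{Le}. (In the related setting of tensors, diagonal restrictions are used to bound a codimension in \cite{CY}.) Our observation is that the device produces a regular sequence directly, and so stops after at most $h$ rounds. In \S\ref{proofs} we exchange quadrics that lie in a small linear ideal for the linear forms needed to write them. This exchange is the one used in \cite{AH2, AH3} and in the case $h=0$ of \cite{AH1}.

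\section{The Main Results}

For integers $m\geq 0$ and $0\leq h\leq n$, put
$$D(m,n,h)=2^h(n-h+1)\bigl(m+h(n-1)\bigr).$$
Since $2(n-h)\geq n-h+1$ for $h<n$, this is nondecreasing in $h$.

The bounds in \cite{AH1} are expressed through $B(m,n,0)=m(n+1)$ and
$$B(m,n,h)=(m+h)(n^3+n^2+n+1)+h(n+1)+B\bigl((m+h)n^2,n,h-1\bigr)$$
for $h\geq 1$. The numbers $C(s)$ and $C_0(s)$ are the maxima of $B(m,n,h)+h$ and of $B(0,n,h)+m+h$, respectively, over $m+n=s$ and $0\leq h<n$. For $s=1$ both maxima are $0$, which overlooks the case of a single nonzero form, so we set $C(1)=C_0(1)=1$.

\begin{MainTh}\label{main1}
Let $K$ be any field, and let $I\subseteq R$ be generated by $s=m+n\geq 1$ linear and quadratic forms $\vect Fs$, of which the linear ones span a space $L$ of dimension $m$. Let $h$ be the height of $I/LR$ in $R/LR$. Then there are linear forms $\vect yb$ and quadratic forms $\vect Gc\in I$, with
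$$b\leq D(m,n,h)\leq B(m,n,h)\qquad\text{and}\qquad c\leq h,$$
that have the following properties.
\begin{enumerate}[(1)]
\item The sequence $\vect yb,\,\vect Gc$ is regular. In particular, the $y_j$ are variables after a linear change of coordinates.
\item Every $F_i$ belongs to $K[\vect yb,\,\vect Gc]$.
\item The sequence $\vect Gc$ is regular on $R/JR$ for every proper ideal $J$ of $K[\vect yb]$, for instance the one generated by the $F_i$ that lie in this ring.
\end{enumerate}
Furthermore,
$$\pd(R/I)\leq D(0,n,h)+m+h\leq B(0,n,h)+m+h.$$
In terms of $s$ alone, the $F_i$ lie in a subalgebra generated by a regular sequence of at most $\min\{s^22^s,\,C(s)\}$ linear and quadratic forms, and $\pd(R/I)\leq\min\{s^22^s,\,C_0(s)\}$.
\end{MainTh}

Without homogeneity the result reads as follows.

\begin{MainTh}\label{main2}
Over any field, $s\geq1$ polynomials of degree at most 2 lie in a subalgebra generated by a regular sequence of at most $\min\{s^22^s+s,\,C(2s)\}$ linear and quadratic forms. If $I$ is the ideal they generate, the same number bounds $\pd(R/I)$.
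\end{MainTh}

\section{Preliminary results}\label{prelim}

We use two standard lemmas. The first is Krull's height theorem together with the Cohen--Macaulay property of polynomial rings \cite[Theorems 13.5, 17.4 and 17.7]{Mat}, applied at the homogeneous maximal ideal.

\begin{lemma}\label{height}
In a polynomial ring over a field, $t$ forms generate an ideal of height at most $t$, with equality if and only if they are a regular sequence. In particular, a regular sequence of forms stays regular when it is reordered. \qed
\end{lemma}

The second is not needed to construct the subalgebra, only to draw consequences from it.

\begin{lemma}\label{free}
Let $A\subseteq R$ be the $K$-algebra generated by a regular sequence of forms $\vect Ht$. Then $A$ is a polynomial ring in the $H_i$, and $R$ is a free $A$-module with a basis containing $1$. For every ideal $\mathfrak a$ of $A$ we have $\mathfrak aR\cap A=\mathfrak a$ and $\pd(R/\mathfrak aR)\leq t$.
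\end{lemma}

\begin{proof}
Let $W$ be a graded vector space complement of $(\vect Ht)R$ in $R$, so that $1\in W$. Let $T_i$ be an indeterminate of degree $d_i=\deg H_i$. The map $K[\vect Tt]\otimes_KW\to R$ given by $T_i\mapsto H_i$ is onto, by induction on the degree. By regularity, the Hilbert series of $W$ is $\prod_i(1-q^{d_i})$ times that of $R$. So the source and target have the same Hilbert series, and the map is bijective. This gives all assertions but the last. For that one, take a projective resolution of $A/\mathfrak a$ over $A$ of length at most $t$, which exists by Hilbert's syzygy theorem, and tensor it with $R$.
\end{proof}

\section{The basic step: making one quadric monic}\label{basic}

To \emph{recombine} $\vect Fn$ is to multiply this sequence by an invertible matrix over $K$. Doing so does not change its span.

\begin{keylemma}
Let $L\subseteq R$ be a space of linear forms of dimension at most $m$, and let $\vect Fn$ be quadratic forms. After recombining the $F_i$, there are an integer $k$ with $0\leq k\leq n$ and a space of linear forms $M\supseteq L$ such that
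\begin{enumerate}[(a)]
\item $\vect Fk$ is a regular sequence on $R/MR$;
\item $F_{k+1},\,\ldots,\,F_n\in MR$;
\item $\dim M\leq m+\sum_{i=1}^k(n-i)$.
\end{enumerate}
\end{keylemma}

\begin{proof}
We use induction on $n$, for all polynomial rings over $K$ at once. If every $F_i$ is in $LR$, as happens when $n=0$, take $k=0$ and $M=L$.

Otherwise some $F_i$ is nonzero at a point $p\in K^N$ where $L$ vanishes. Indeed, over any field a nonzero quadratic form takes a nonzero value: at a coordinate vector if it has a square term, and at a sum of two coordinate vectors if not. Let $S$ be the polynomial ring generated by the linear forms vanishing at $p$, and let $z$ be a linear form with $z(p)=1$. Then $L\subseteq S$ and $R=S[z]$, and the coefficient of $z^2$ in a quadratic form is its value at $p$. We may therefore recombine so that $F_1$ is monic of degree 2 in $z$ and
$$F_i=\ell_iz+f_i\qquad(2\leq i\leq n),$$
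where $\ell_i\in S$ is linear and $f_i\in S$ is quadratic.

Apply the induction hypothesis in $S$ to $f_2,\,\ldots,\,f_n$ and the space $L+K\ell_2+\cdots+K\ell_n$, whose dimension is at most $m+(n-1)$. Recombine $F_2,\,\ldots,\,F_n$ in the same way as the $f_i$. We obtain an integer $k$ with $1\leq k\leq n$ and a space $M\subseteq S$ of linear forms, containing $L$ and the $\ell_i$ and satisfying (c), such that $f_2,\,\ldots,\,f_k$ is regular on $S/MS$ and $f_{k+1},\,\ldots,\,f_n\in MS$.

For $i\geq2$ we have $F_i\equiv f_i$ modulo $MR$. This gives (b). It also shows that $F_2,\,\ldots,\,F_k$ is regular on $R/MR=(S/MS)[z]$, with quotient
$$\bigl(S/(M,f_2,\,\ldots,\,f_k)S\bigr)[z].$$
Being monic in $z$, the form $F_1$ is a nonzerodivisor on this ring. Moving it to the front of the sequence gives (a).
\end{proof}

\section{Iterating the basic step and the proof of the main theorems}\label{proofs}

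\begin{prop}\label{small}
Let $L\subseteq R$ be a space of linear forms of dimension at most $m$. Let $\vect Fn$ be quadratic forms that generate an ideal of height at most $h$ in $R/LR$, where $h\leq n$. Then $L$ and the $F_i$ lie in a subalgebra generated by a regular sequence consisting of at most $D(m,n,h)$ linear forms and at most $h$ elements of the span of the $F_i$.
\end{prop}

\begin{proof}
We use induction on $n$. Apply the Key Lemma, and extend a basis of $L$ to a basis $\vect yt$ of $M$. The sequence $\vect yt,\,\vect Fk$ is regular by (a). Reordering it shows that $\vect Fk$ is regular on $R/LR$, so $k\leq h$. By (c) we have $t+\binom k2\leq m+k(n-1)$, and hence
\begin{equation}\tag{$*$}
2^k(n-k+1)\Bigl(t+\tbinom k2\Bigr)\leq D(m,n,k)\leq D(m,n,h).
\end{equation}
In particular $t\leq D(m,n,h)$. If $k=n$, as happens when $n=0$, the sequence $\vect yt,\,\vect Fk$ is the one we want.

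Suppose that $k<n$. By (b) we may write $F_i=\sum_{j=1}^t\ell_{ij}y_j$ for $i>k$, with linear forms $\ell_{ij}$. The $y_j$ and the $\ell_{ij}$ span a space $L'$ of dimension at most $(n-k+1)t$, and $K[L']$ contains $L$ and $F_{k+1},\,\ldots,\,F_n$. It therefore suffices to apply the induction hypothesis to $L'$ and $\vect Fk$, with $k$ as the bound on the height. The resulting sequence has at most $k\leq h$ quadrics, all in the span of the $F_i$, and at most
$$D\bigl((n-k+1)t,\,k,\,k\bigr)=2^k\Bigl((n-k+1)t+2\tbinom k2\Bigr)$$
linear forms. Since $2\leq n-k+1$, this is at most the left side of $(*)$.
\end{proof}

This completes the construction, and it remains to read off the stated conclusions.

\begin{proof}[Proof of Main Theorem \ref{main1}]
There are at most $n$ nonzero quadratic generators, so $h\leq n$. Call them $\vect Fn$, padding the list with zeros if necessary. Proposition \ref{small} gives (1) and (2) with $b\leq D(m,n,h)$ and $c\leq h$.

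For (3), put $A=K[\vect yb,\,\vect Gc]$. By Lemma \ref{free}, $A/JA$ is a polynomial ring in the $G_i$ over $K[\vect yb]/J$, and $R/JR$ is a nonzero free module over it. So the $G_i$ are a regular sequence on $R/JR$.

To bound the projective dimension, choose coordinates in which $\vect xm$ span $L$. Deleting from $\vect Fn$ all terms involving these variables does not change $I$. Apply Proposition \ref{small} to the resulting quadrics in $K[x_{m+1},\,\ldots,\,x_N]$, with no linear forms, and then adjoin $\vect xm$. We get a regular sequence of length at most $D(0,n,h)+h+m$ whose algebra contains generators of $I$, and Lemma \ref{free} applies.

The inequality $D\leq B$ and the bounds in terms of $s$ are checked at the start of \S\ref{size}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
A subalgebra contains the given polynomials if it contains their $s$ linear parts and their $s$ quadratic parts. For these $2s$ forms, Proposition \ref{small} gives the bound $D(s,s,s)+s=s^22^s+s$, and Main Theorem \ref{main1} gives $C(2s)$. Now use Lemma \ref{free}.
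\end{proof}

\section{Size estimates}\label{size}

\noindent{\bf Comparison with $B$.} We claim that
$$D(m,n,h)\leq(m+h)(n+1)n^{2h}\leq B(m,n,h).$$
All three agree when $h=0$. The second inequality follows by induction on $h$ from $B(m,n,h)\geq B\bigl((m+h)n^2,n,h-1\bigr)$. The first reads $2m\leq2(m+1)$ when $n=h=1$. When $n\geq2$ and $h\geq1$, it is the product of the inequalities $2^h\leq n^h$, $\;n-h+1\leq n+1$ and $m+h(n-1)\leq(m+h)n^h$.

\medskip
\noindent{\bf Bounds in terms of $s=m+n$.} We have
$$D(m,n,h)+h\leq D(m,n,n)+n\leq2^n(m+n^2)\leq s^22^s,$$
and by Lemma \ref{free} this also bounds $\pd(R/I)$. If $h<n$, the bounds $C(s)$ and $C_0(s)$ follow from $D\leq B$ and their definitions. If $h=n$, Lemma \ref{height} shows that a basis of $L$ followed by the $n$ quadrics is itself a regular sequence, of length $s$. This suffices, because for $s\geq2$ both $C(s)$ and $C_0(s)$ are at least $B(0,s,s-1)+s-1\geq s$. The proofs of the main theorems are now complete.

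\medskip
\noindent{\bf A lower bound.} The coefficient of $m$ in $D(m,n,h)$ cannot be reduced when $h<n$.

\begin{prop}\label{lower}
Let $m\geq1$ and $0\leq h<n$. Over any field there are forms as in Main Theorem \ref{main1}, with these values of $m$, $n$ and $h$, such that every regular sequence of forms whose algebra contains them includes at least $2^h(n-h+1)m$ linear forms.
\end{prop}

\begin{proof}
By a \emph{new quadric on} a set $X$ of variables we mean $\sum_{w\in X}ww'$, where the $w'$ are distinct variables not used before. We call $w'$ the \emph{partner} of $w$ in this quadric. Take a set $X_0$ of $m$ variables as the linear forms. Form $n-h$ new quadrics on $X_0$, and let $X_1$ consist of all $(n-h+1)m$ variables used so far. For $i=1,\,\ldots,\,h$, let $H_i$ be a new quadric on $X_i$, and let $X_{i+1}$ consist of the $2|X_i|$ variables in $H_i$. Put $R=K[X_{h+1}]$, so that $N=2^h(n-h+1)m$.

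We first check the height. Modulo $X_0$ the first $n-h$ quadrics vanish. Fix $x\in X_0$, and let $u_1$ be its partner in the first quadric and $u_{i+1}$ its partner in $H_i$. Let $v_i$ be the partner of $u_i$ in $H_i$. Killing all variables except $\vect uh,\,\vect vh$ kills $X_0$ and turns the $H_i$ into the regular sequence $u_1v_1,\,\ldots,\,u_hv_h$. By Lemma \ref{height}, the $H_i$ generate an ideal of height $h$ modulo $X_0$.

Now let $A$ be generated by a regular sequence of forms, and suppose that $A$ contains a set $X$ of variables and a new quadric $Q$ on $X$. By Lemma \ref{free}, $Q\in(X)R\cap A=(X)A$. Hence $\sum_{w\in X}w(w'-a_w)=0$ for some linear forms $a_w\in A$. Reducing modulo $X\setminus\{w\}$ shows that $w'-a_w$ is in the span of $X$, so $w'\in A$. If $A$ contains all our forms, it therefore contains $X_1,\,X_2,\,\ldots,\,X_{h+1}$ in turn. Thus $A=R$, and its generators include $N$ linear forms.
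\end{proof}

Taking $m=1$ and $h=n-1$, we see that the best possible bound on the length of the regular sequence, for $s$ linear and quadratic forms, lies between $2^{s-1}$ and $s^22^s$ over every field.

\section{Remaining questions and higher degree}

The projective dimension is expected to be far smaller than these bounds. For $n$ quadrics generating an ideal of height $h$, the conjectured bound is $h(n-h+1)$ \cite[Conjecture 11.4]{AH3}. See \cite{GMM} for the known cases and for a linear bound when $h=3$. Our argument does not address this conjecture.

The Key Lemma depends on the degree being 2: the coefficients $\ell_i$ are then linear, so killing them leaves a polynomial ring. For cubics some of the corresponding coefficients are quadrics. Small subalgebras exist in all degrees by \cite{AH2}. Can they be obtained, already for cubics, by an elimination of this kind?

\end{document}
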